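\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,booktabs,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\lp}{\operatorname{lp}}
\newcommand{\rp}{\operatorname{rp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rk}{\operatorname{rk}}

\title{McConnell Flipping for Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McConnell's flipping turns a circular-arc graph into an interval graph whose model has to respect prescribed containments. Cao and Krawczyk characterized the existence of such a model by forbidden configurations when the original graph is $C_4$-free, and left the general case open. We settle it for all graphs. In addition to their configurations and the classical obstructions for interval graphs and two-dimensional posets, two kinds of configurations suffice. Each consists of at most eleven vertices and at most one path or zigzag drawn inside a clique. The same list characterizes the graphs that have an interval model with a prescribed containment order.
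\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. We write $N_G[v]$ for the closed neighborhood of $v$ in $G$, omitting the subscript when no confusion can arise, and $G[X]$ for the subgraph induced by $X$. A vertex $v$ is \emph{universal} if $N[v]=V(G)$, and \emph{simplicial} if $N[v]$ is a clique. Two vertices \emph{meet} if they are equal or adjacent.

A \emph{circular-arc model} of a graph gives each vertex a closed arc of a circle, so that two arcs intersect exactly when their vertices meet. An \emph{interval model} does the same with intervals $I(x)=[\lp(x),\rp(x)]$ of the line. Graphs with such models are \emph{circular-arc graphs} and \emph{interval graphs}, respectively. We write $I(x)\sqsubset I(y)$ if $\lp(y)<\lp(x)$ and $\rp(x)<\rp(y)$.

The minimal obstructions are known both for the intersection and for the containment of intervals. A poset is \emph{3-irreducible} if it is a minimal poset of dimension three. Kelly~\cite{kelly} and Trotter and Moore~\cite{tm} listed these posets explicitly.

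\begin{theorem}[\cite{lb,dm}]\label{thm:classical}
A graph is an interval graph if and only if it has no induced hole, long claw, whipping top, $\dag$ graph, or $\ddag$ graph (see~\cite[Figure~2]{ck}). A poset is the containment order of a family of intervals if and only if its incomparability graph has a transitive orientation, if and only if it has no 3-irreducible subposet.
\end{theorem}

For circular-arc graphs, finding the minimal forbidden induced subgraphs is a problem from the 1960s~\cite{klee}. Cao and Krawczyk~\cite{ck} attack it through the transformation of McConnell~\cite{mcconnell}. Fix a point of the circle, let $K$ be the clique of the arcs through it, and replace each of these arcs by the closure of its complement. If the model was suitably normalized, the resulting intervals represent a graph $G^K$ that depends only on $G$ and $K$; we recall it in Section~\ref{sec:flip}. A graph $G$ with no universal vertices is a circular-arc graph exactly when, for some clique $K$, the graph $G^K$
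\begin{equation}\label{eq:sharp}
\begin{array}{c}
\text{has an interval model such that for all $v\in K$ and $u\notin K$,}\\
I(u)\sqsubset I(v)\iff uv\notin E(G).
\end{array}\tag{$\sharp$}
\end{equation}
Their main result describes this condition in the absence of induced four-cycles.

\begin{theorem}[\cite{ck}]\label{thm:ck}
Let $G$ be a $C_4$-free graph with no universal vertices, and $K$ a clique of~$G$. Then $G^K$ satisfies~\eqref{eq:sharp} if and only if it is an interval graph and contains none of the eighteen configurations in~\cite[Figure~4]{ck}.
\end{theorem}

From this they derived all minimal chordal graphs that are not circular-arc graphs~\cite{ck3}, extending the split case~\cite{cdk}. They also showed that Theorem~\ref{thm:ck} fails when four-cycles are allowed, and set a full characterization of~\eqref{eq:sharp} as the goal of the approach. We give such a characterization.

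The configurations of~\cite{ck} carry information on the edges between $K$ and the rest of the graph. We record containments on all edges instead, which makes membership in $K$ irrelevant.

\begin{definition}[Annotations]
An \emph{annotated graph} is a graph $H$ with a strict partial order $\prec$ on its vertices such that $x\prec y$ implies $N[x]\subseteq N[y]$. There are two \emph{kinds} of edges: an edge is \emph{thin} if its ends are comparable, and \emph{thick} otherwise. A \emph{realization} of $H$ is an interval model with distinct endpoints in which $I(x)\sqsubset I(y)$ if and only if $x\prec y$.
\end{definition}

The graph $G^K$ has a natural annotation, given by inclusions between neighborhoods in $G$ (Section~\ref{sec:flip}). A \emph{configuration} is a list of names together with prescriptions for some pairs of them: they meet, they do not meet, they form a thin edge, or they form a thick edge. The other pairs are uncertain. An annotated graph \emph{contains} the configuration if vertices can be assigned to the names so that all prescriptions hold. Two names may receive the same vertex if no prescription prevents it. With this convention, the eighteen configurations of~\cite{ck} merge into the eleven of Table~\ref{tab:old}.

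\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{.72\linewidth}l@{}}
\toprule
&Description&\cite[Fig.~4]{ck}\\
\midrule
$F_1$&Isolated vertices $u_1,u_2,u_3$.&a, b, c\\
$F_2$&A path $x_1x_2ux_3x_4$.&h\\
$F_3$&A path $x_1\cdots x_5$ and the edge $ux_3$.&l\\
$F_4$&A path $x_1\cdots x_ku$ with $k\ge2$, a vertex $y$ joined to all its vertices but $x_1$, and the edge $x_0y$.&o\\
$F_5$&A path $x_1u_1u_2x_2$ and an isolated vertex $x_0$.&i, r\\
$F_6$&A path $u_1x_1\cdots x_ku_2$ with $k\ge1$ and an isolated vertex $x_0$.&m, p\\
\midrule
$F_7$&A path $x_1x_2vx_3x_4$ and the edge $uv$.&d\\
$F_8$&A path $x_1x_2vu$, a vertex $x_3$ joined to all its vertices, and the edge $x_0v$.&k\\
$F_9$&A path $x_1\cdots x_ku$ with $k\ge3$, a vertex $v$ joined to all its vertices but $x_1$, and the edge $x_0v$.&n\\
$F_{10}$&Edges $v_1v_2$ and $x_1x_2$; each of $u_1,u_2,x_2$ is joined to $v_1$ and $v_2$. The pair $x_1,v_2$ is uncertain.&e, f, g\\
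$F_{11}$&A path $x_1v_1v_2x_2$ and an edge $u_1u_2$; each of $u_1,u_2,x_0$ is joined to $v_1$ and $v_2$.&j, q\\
\bottomrule
\end{tabular}
\caption{The configurations of Cao and Krawczyk. In $F_1$--$F_6$, add for each $u_i$ (or $u$) a vertex $v_i$ (or $v$) joined to all other vertices. Joined pairs meet, and the other pairs do not. Every edge $u_iv_i$ (or $uv$) is thick.}
\label{tab:old}
\end{table}

The new configurations are assembled from three types of pieces. Each piece has two distinguished vertices and a sign. In a realization, a positive piece forces these vertices to the same side of a certain clique, and a negative piece forces them to opposite sides.

\begin{definition}[Links]
A \emph{ladder} is a clique $\{t_0,\dots,t_k\}$, $k\ge1$, in which $t_it_j$ is thick exactly when $|i-j|=1$. A \emph{fence} is a clique $\{c,t_0,\dots,t_k\}$, $k\ge2$, in which $t_it_j$ is thin exactly when $|i-j|=1$, and all edges at $c$ are thick.

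A \emph{link} consists of a ladder or a fence, its \emph{core}, and two \emph{terminals} $w,w'$ outside the core and adjacent to all of it. The edge $wt_0$ must differ in kind from all other edges between $w$ and the core, and $w't_k$ from all other edges between $w'$ and the core. If $d$ of the edges $wt_0,w't_k$ are thick, the \emph{sign} of the link is $(-1)^{k+d}$ for a ladder and $(-1)^d$ for a fence. See Figure~\ref{fig:links}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=1.5pt}]
\foreach \i in {0,...,3} \node[v,label=below:$t_\i$] (t\i) at (\i,0) {};
\node[v,label=below:$w$] (w) at (-1,0) {};
\node[v,label=above:$w'$] (z) at (1,1) {};
\draw[ultra thick] (w)--(t0)--(t1)--(t2)--(t3) (z)--(t0) (z)--(t1) (z)--(t2);
\begin{scope}[xshift=5.5cm,xscale=.75]
\foreach \i in {0,2,4} \node[v,label=above:$t_\i$] (s\i) at (\i+1,1) {};
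\foreach \i in {1,3} \node[v,label=below:$t_\i$] (s\i) at (\i+1,0) {};
\node[v,label=below:$w$] (a) at (0,0) {};
\node[v,label=below:$w'$] (b) at (6,0) {};
\node[v,label=right:$c$] at (7,.5) {};
\draw (a)--(s0)--(s1)--(s2)--(s3)--(s4)--(b);
\end{scope}
\end{tikzpicture}
\caption{Two positive links: a ladder with only the thick edges drawn, and a fence with only the thin edges drawn. All other pairs except $w,w'$ are edges of the other kind.}
\label{fig:links}
\end{figure}

Let $C$ be a nonempty clique and $w$ a vertex meeting all vertices of $C$. With respect to $C$, an \emph{inner witness} of $w$ is a vertex that meets all vertices of $C$ but not $w$. An \emph{outer witness} of $w$ is a vertex that meets $w$ but no vertex of $C$.

\begin{definition}[Locks]
Let $w$ and $w'$ meet all vertices of $C$. A \emph{lock} on $w,w'$ with respect to $C$ is one of the following.
\begin{enumerate}[(L1)]
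\item \emph{Positive inner lock.} The vertices $w$ and $w'$ meet and have a common inner witness.
\item \emph{Negative inner lock.} They have inner witnesses $x$ and $x'$, respectively, such that $x$ meets $w'$, $x'$ meets $w$, and $x$ does not meet $x'$.
\item \emph{Positive outer lock.} They have a common outer witness.
\item \emph{Negative outer lock.} They have outer witnesses $y$ and $y'$, respectively, such that $y$ does not meet $w'$ and $y'$ does not meet $w$.
\item \emph{Relay lock}, always positive. The set $C^+=C\cup\{w,w'\}$ is a clique. A vertex $p$ has an inner or outer witness with respect to $C^+$. A vertex $q$ has edges of one kind to $w,w'$ and edges of the other kind to all of $C$. Either $q=p$, or $pq$ is thin and $p$ has thick edges to all of $C^+$.
\end{enumerate}
\end{definition}

\begin{definition}[Bridges]
Let $w$ have a designated inner witness $x$, and $z$ a designated outer witness~$y$. A \emph{bridge} from $w$ to $z$ is one of the following.
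\begin{enumerate}[(B1)]
\item Positive, with core $\{t\}$: the edges $wt$ and $zt$ are thick, and either $w=z$ or $wz$ is thin.
\item Negative, with empty core: $wz$ is thick, $z$ meets $x$, and $w$ does not meet $y$.
\item A link with terminals $w$ and $z$, with its own sign and core.
\end{enumerate}
A bridge is \emph{small} if it is of type (B1) or (B2), or its core is a ladder with $k\le2$.
\end{definition}

The \emph{forbidden configurations} are the following.
\begin{enumerate}[(i)]
\item The minimal non-interval graphs, with any annotation.
\item The 3-irreducible posets, as subposets of $\prec$.
\item The configurations in Table~\ref{tab:old}.
\item \emph{Locked links}: a link, and a lock of the opposite sign on its terminals with respect to its core.
\item \emph{Double locks}: an inner lock on $w,w'$ and an outer lock on $z,z'$, both with respect to a nonempty clique $C$, and bridges from $w$ to $z$ and from $w'$ to $z'$ that use the witnesses of the locks. At least one bridge is small, $C$ is the union of the two cores, and the product of the four signs is negative.
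\end{enumerate}
Apart from the core of at most one link, a locked link or a double lock has at most eleven vertices.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with no universal vertices, and $K$ a clique of $G$. Then $G^K$ satisfies~\eqref{eq:sharp} if and only if it contains no forbidden configuration. Consequently, $G$ is a circular-arc graph if and only if $G^K$ contains no forbidden configuration for some clique $K$.
\end{theorem}

Consider the counterexample from~\cite{ck}: the graph $G$ with paths $u_1v_1u_3$ and $u_2v_2u_4$, edges $u_1u_2$, $v_1v_2$, $u_3u_4$, and $K=\{v_1,v_2\}$. In $G^K$, the ladder $\{v_1,v_2\}$ with terminals $u_1,u_2$ is a negative link. The vertex $u_3$ is a common inner witness of the terminals, so we have a locked link.

For chordal graphs, $K$ can be taken to be the closed neighborhood of any simplicial vertex~\cite[Theorem~1.4]{ck}. Chordality is no longer needed.

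\begin{theorem}\label{thm:simplicial}
Let $G$ be a graph with no universal vertices, and $s$ a simplicial vertex of $G$. Then $G$ is a circular-arc graph if and only if $G^{N[s]}$ contains no forbidden configuration.
\end{theorem}

Both results come from a statement about all annotated graphs.

\begin{theorem}\label{thm:annotated}
An annotated graph has a realization if and only if it contains no forbidden configuration.
\end{theorem}

Realizable annotated graphs are essentially McConnell's interval matrices~\cite{mcconnell}. They are also the containment interval graphs of Gutowski et al.~\cite{gutowski}, who recognize them in polynomial time; see Bachmann et al.~\cite{bachmann} for recent algorithms on a related model. We know of no earlier list of obstructions for them. Francis, Hell, and Stacho~\cite{fhs} characterize all circular-arc graphs by the absence of certain mutually avoiding walks in a completion of the graph. Those walks may have any shape. They correspond to asteroidal triples in the theory of interval graphs, whereas Theorems~\ref{thm:ck} and~\ref{thm:main} correspond to the list of Lekkerkerker and Boland.

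We use the main lemma of~\cite{ck} to obtain an initial order of the maximal cliques. It remains to order the endpoints at each maximal clique, and this amounts to finding, in each class of twins, a transitive orientation with prescribed directions on some cuts. This division of the task also underlies the algorithm of~\cite{gutowski}, and the reversal step in our proof is the mirroring used in~\cite{bachmann}. Our main work is to show that every conflict between cuts is exhibited by a single link and a bounded number of other vertices. Here we rely on Gallai's theory~\cite{gallai}. The closest precedents are the characterizations of sources and sinks in comparability graphs~\cite{gimbel,olariu,fgms}; in~\cite{fgms}, the parity of induced paths plays the role of the sign of a ladder.

We do not claim that our list is irredundant, although both ladders and fences of unbounded length are needed (Proposition~\ref{prop:needed}). Nor do we determine the minimal graphs that are not circular-arc graphs. That would require translating the configurations from $G^K$ back to $G$.

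\section{McConnell's transformation}\label{sec:flip}

Let $G$ be a graph with no universal vertices, $K$ a clique of $G$, and $U=V(G)\setminus K$. The graph $G^K$ has vertex set $V(G)$ and the following edges~\cite{mcconnell,ck}.
\begin{itemize}
\item Vertices $u,u'\in U$ are adjacent if $uu'\in E(G)$.
\item Vertices $u\in U$ and $v\in K$ are adjacent if $N_G[u]\not\subseteq N_G[v]$.
\item Vertices $v,v'\in K$ are adjacent if they have a common non-neighbor in $G$, or if $vv'$ lies on an induced $C_4$ of $G$.
\end{itemize}
To annotate it, we associate a nonempty subset of $U$ with each vertex:
\[
D(v)=V(G)\setminus N_G[v]\quad(v\in K),\qquad
D(u)=\{w\in U\mid N_G[w]\subseteq N_G[u]\}\quad(u\in U).
\]
Fix a linear order of $V(G)$ in which $U$ precedes $K$. We put $x\prec y$ if $D(x)\subsetneq D(y)$, or if $D(x)=D(y)$ and $x$ precedes $y$. Two sets \emph{touch} if a vertex of one meets a vertex of the other in $G$.

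\begin{proposition}\label{prop:touch}
Vertices $x$ and $y$ meet in $G^K$ if and only if $D(x)$ and $D(y)$ touch. Hence $(G^K,\prec)$ is an annotated graph. For $u\in U$ and $v\in K$, we have $u\prec v$ if and only if $uv\notin E(G)$.
\end{proposition}
\begin{proof}
For $u\in U$, the vertices that meet a vertex of $D(u)$ are exactly those of $N_G[u]$. So $D(u)$ may be replaced by $\{u\}$ when testing whether two sets touch. This proves the first assertion when $x$ or $y$ is in $U$. For distinct $v,v'\in K$, the sets $D(v)$ and $D(v')$ intersect exactly when $v$ and $v'$ have a common non-neighbor. If the sets are disjoint, an edge between them is the same thing as an induced $C_4$ through $vv'$.

It follows that $D(x)\subseteq D(y)$ implies $N_{G^K}[x]\subseteq N_{G^K}[y]$. Finally, $D(u)\subseteq D(v)$ if and only if $u\in D(v)$.
\end{proof}

The next lemma adds the annotation to~\cite[Theorem~1.2]{ck}. Its proof is a variant of the usual normalization of models.

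\begin{lemma}\label{lem:flip}
The following are equivalent.
\begin{enumerate}[(a)]
\item $G$ has a circular-arc model in which some point lies on precisely the arcs of $K$.
\item $(G^K,\prec)$ has a realization.
\item $G^K$ satisfies~\eqref{eq:sharp}.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:touch}, (b) implies (c). Given (c), close the line into a circle with one new point, and replace each $I(v)$, $v\in K$, by the closure of its complement. This gives (a).

Assume (a), and denote the arcs by $A(x)$. Delete the given point, so that the circle becomes a line. Let $I(x)$ be the smallest interval containing $A(w)$ for all $w\in D(x)$. We claim that for $w\in U$,
\begin{equation}\label{eq:hull}
A(w)\subseteq I(x)\iff w\in D(x).
\end{equation}
Only the forward direction needs proof. If $x\in K$, then $I(x)$ is disjoint from $A(x)$, so $w\in D(x)$. If $x\in U$, then $I(x)$ is the union of the arcs of $D(x)$, since they all intersect $A(x)$. Every arc intersecting $A(w)$ therefore intersects an arc of $D(x)$, and so $N_G[w]\subseteq N_G[x]$.

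By~\eqref{eq:hull}, $I(x)\subseteq I(y)$ if and only if $D(x)\subseteq D(y)$. If $D(x)$ and $D(y)$ touch, then $I(x)$ and $I(y)$ intersect. Conversely, suppose that they intersect, say $I(x)$ contains an endpoint of $I(y)$. This endpoint lies in $A(w)$ for some $w\in D(y)$. Either $A(w)\subseteq I(x)$, and then $w\in D(x)$, or $A(w)$ contains an endpoint of $I(x)$, which lies on an arc of $D(x)$. In both cases the two sets touch. So the intervals form a model of $G^K$.

Number the vertices along a linear extension of $\prec$, and lengthen the $i$th interval by $i\varepsilon$ at both ends. For small $\varepsilon>0$ this is a realization.
\end{proof}

From now on $H$ denotes an annotated graph. A \emph{clique path} of $H$ is an ordering $\langle K_1,\dots,K_m\rangle$ of its maximal cliques in which those containing any given vertex $x$ are consecutive. Their indices form the \emph{span} $[\lk(x),\rk(x)]$ of $x$. Clique paths exist exactly for interval graphs~\cite{fg}, and inclusion of spans is the same as inclusion of closed neighborhoods. We call a clique path \emph{good} if every thick edge $uv$ with $N[u]\subseteq N[v]$ satisfies
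\begin{equation}\label{eq:good}
\lk(u)=\lk(v)\quad\text{or}\quad\rk(u)=\rk(v).
\end{equation}
We need one direction of the main lemma of~\cite{ck}, which does not assume that $G$ is $C_4$-free.

\begin{theorem}[{\cite[Lemma~2.5]{ck}}]\label{thm:ck-lemma}
Let $G$ have no universal vertices, let $K$ be a clique, and let $G^K$ be an interval graph. Then one of the following holds.
\begin{itemize}
\item Some clique path of $G^K$ satisfies~\eqref{eq:good} for all $v\in K$ and $u\notin K$ with $uv\in E(G)$ and $N_{G^K}[u]\subseteq N_{G^K}[v]$.
\item $G^K$ contains a configuration of Table~\ref{tab:old}, where ``$u_iv_i$ is thick'' is read as ``$v_i\in K$, $u_i\notin K$, and $u_iv_i\in E(G)$.''
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:good}
If $H$ is an interval graph and contains no configuration of Table~\ref{tab:old}, then it has a good clique path.
\end{lemma}
\begin{proof}
Define a graph $G$ with two vertices $x^-,x^+$ for each $x\in V(H)$. The vertices $x^+$ form a clique $K$. Let $x^-y^-$ be an edge if $xy\in E(H)$, and let $x^-y^+$ be an edge if $x\not\preceq y$. No vertex is universal, and $D(x^-)=D(x^+)=\{y^-\mid y\preceq x\}$. By Proposition~\ref{prop:touch}, $G^K$ arises from $H$ by replacing each vertex with two adjacent twins. Thus the two graphs have the same clique paths.

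Apply Theorem~\ref{thm:ck-lemma}. A thick edge $uv$ of $H$ gives an edge $u^-v^+$ of $G$, so the first outcome is a good clique path. In the second outcome, erase the superscripts. Then $u_i\not\preceq v_i$. In every row of the table, $v_i$ meets a vertex that $u_i$ does not meet, so $v_i\not\preceq u_i$ as well. Hence $u_iv_i$ is thick and $H$ contains the configuration, a contradiction.
\end{proof}

This construction also shows that every annotated graph occurs inside some $G^K$, namely on the vertices $x^-$.

Let $\Gamma$ be the incomparability graph of $\prec$. Inside a clique of $H$, the edges of $\Gamma$ are the thick edges. Every transitive orientation of $\Gamma$ obeys the \emph{forcing rule}:
\begin{equation}\label{eq:force}
\text{if $x,x'$ are comparable and $xy,x'y\in E(\Gamma)$, then $x\to y\iff x'\to y$.}
\end{equation}
Let $\Theta(w)$ be the set of vertices joined to $w$ by a thick edge. An edge \emph{crosses} $\Theta(w)$ if exactly one of its ends is in $\Theta(w)$. Once oriented, a crossing edge either \emph{enters} or \emph{leaves} $\Theta(w)$.

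Suppose that $w$ is adjacent to all vertices of a clique $C$. Given a transitive orientation of $\Gamma$, we say that $w$ is \emph{left} of $C$ if $w\to t$ for all $t\in C\cap\Theta(w)$, and \emph{right} of $C$ if $t\to w$ for all such $t$. The \emph{end edges} of a link are $t_0t_1$ and $t_{k-1}t_k$ for a ladder, and $ct_0$ and $ct_k$ for a fence. They cross $\Theta(w)$ and $\Theta(w')$, respectively.

\begin{observation}\label{obs:sign}
\begin{enumerate}[(a)]
\item If $w$ is left of $C$, then every edge of $\Gamma[C]$ that crosses $\Theta(w)$ enters it. If $w$ is right of $C$, then every such edge leaves it.
\item Orient the edges $t_it_{i+1}$ of a ladder, or the edges $ct_i$ of a fence, in accordance with~\eqref{eq:force}. A link with this core is positive if and only if its end edges both enter, or both leave, their respective sets $\Theta(w)$ and $\Theta(w')$.
\end{enumerate}
\end{observation}
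\begin{proof}
Part (a) follows from~\eqref{eq:force}. For (b), let $h=1$ if $t_0$ is the head of its end edge, and $h=-1$ otherwise. Let $\theta=1$ if $wt_0$ is thick, and $\theta=-1$ otherwise. The first end edge enters $\Theta(w)$ exactly when $h\theta=1$. Define $h'$ and $\theta'$ in the same way for $t_k$ and $w'$. Then $\theta\theta'=(-1)^d$. By~\eqref{eq:force}, $hh'=(-1)^k$ for a ladder and $hh'=1$ for a fence. So $(h\theta)(h'\theta')$ is the sign of the link.
\end{proof}

\begin{lemma}\label{lem:necessity}
If $H$ has a realization, then it contains no forbidden configuration.
\end{lemma}
\begin{proof}
Types (i) and (ii) are excluded by Theorem~\ref{thm:classical}. Type (iii) is checked in the appendix. For the other two, orient $\Gamma$ by the order of the left endpoints. This orientation is transitive, and on $\Gamma$ it agrees with the order of the right endpoints.

A witness determines a side. If an inner witness lies to the right of $w$, then $\rp(w)<\rp(t)$ for all $t\in C$. If an outer witness lies to the left of the intervals of $C$, then $\lp(w)<\lp(t)$ for all $t\in C$. In both cases we assign $w$ the left side, and $w$ is indeed left of $C$. The remaining positions of a witness assign the right side.

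\emph{A positive lock forces equal sides, and a negative lock opposite sides.} This is immediate for (L1) and (L3). In (L2), if $x'$ lies to the left of $x$, then $w$ lies to the left of $x$ and $w'$ to the right of $x'$. In (L4), suppose that $y$ and $y'$ both lie to the right of $C$, say with $\lp(y)\le\lp(y')$. Then $I(w')$ contains $\lp(y)$, which is impossible. The other cases are symmetric. In (L5), say that $p$ is left of $C^+$. By~\eqref{eq:force}, so is $q$. Applying~\eqref{eq:force} once more, $w$ and $w'$ are both right of $C$ if $qw,qw'$ are thick, and both left of $C$ if these edges are thin.

\emph{The same holds for links and bridges.} For links this is Observation~\ref{obs:sign}, and for (B1) it follows from~\eqref{eq:force}. Consider (B2). If $x$ lies to the right of $w$, then $\rp(w)<\rp(z)$, because $z$ meets $x$; hence $w\to z$. If $y$ lies to the left of $C$, then it lies to the left of $w$, so $\lp(z)<\lp(w)$ and $z\to w$. Thus $w$ and $z$ are not both assigned the left side, and symmetrically not both the right side.

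The signs in a locked link or a double lock are therefore contradictory.
\end{proof}

The converse rests on the following lemma, which we prove in the next section.

\begin{lemma}\label{lem:key}
Suppose that $H$ has a good clique path and contains no 3-irreducible poset, no locked link, and no double lock. Then $H$ has a realization.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:annotated}]
Necessity is Lemma~\ref{lem:necessity}. If $H$ contains no forbidden configuration, then it is an interval graph by Theorem~\ref{thm:classical}. It has a good clique path by Lemma~\ref{lem:good}, and a realization by Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion combines Lemma~\ref{lem:flip} with Theorem~\ref{thm:annotated}. For the second, note that condition (a) of Lemma~\ref{lem:flip} holds for some clique $K$ exactly when $G$ is a circular-arc graph.
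\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplicial}]
Sufficiency follows from Theorem~\ref{thm:main}. Conversely, take a circular-arc model of $G$, and replace $A(v)$ by $A(v)\cup A(s)$ for every neighbor $v$ of $s$. Since $N[s]$ is a clique, no adjacency changes. Since $v$ is not universal, the union is still an arc. Each point of $A(s)$ now lies on precisely the arcs of $N[s]$, so Lemma~\ref{lem:flip} and Theorem~\ref{thm:main} apply.
\end{proof}

\begin{proposition}\label{prop:needed}
There are arbitrarily large minimal non-realizable annotated graphs that contain no configuration of types (i)--(iii) and consist of a ladder and its two terminals. The same is true for fences.
\end{proposition}

The examples are those of Figure~\ref{fig:links}, extended to any length of the same parity. They are verified in the appendix.

\section{Proof of Lemma~\ref{lem:key}}

In this section $H$ satisfies the hypotheses of Lemma~\ref{lem:key}. In particular, $\Gamma$ has a transitive orientation.

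We recall Gallai's description of transitive orientations. In a graph, the oriented edge $(x,y)$ \emph{forces} $(x',y)$, and $(y,x)$ forces $(y,x')$, whenever $x$ and $x'$ are nonadjacent neighbors of $y$. The classes of the resulting equivalence relation are the \emph{implication classes}, and their underlying edge sets are the \emph{color classes}. A \emph{module} is a vertex set $M$ such that every vertex outside $M$ is adjacent to all or none of $M$. It is \emph{strong} if it is disjoint from or nested with every other module. The \emph{co-components} of a vertex set are the components of the complement of the subgraph it induces.

\begin{theorem}[\cite{gallai}]\label{thm:gallai}
Consider a graph that has a transitive orientation.
\begin{enumerate}[(a)]
\item Each color class underlies exactly two implication classes, its \emph{orientations}, which are reverses of each other. Every transitive orientation contains exactly one of them.
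\item Let $M$ be the set of ends of the edges of a color class $\Phi$. Then $M$ is a module, the graph $(M,\Phi)$ is connected, and $\Phi$ consists of all edges between different parts of a partition of $M$ into modules. Either $M$ has exactly two co-components, and these are the parts; or $M$ has one co-component, and the parts are its maximal proper modules. We call $\Phi$ \emph{series} or \emph{prime} accordingly. In particular, $M$ determines $\Phi$.
\item The series classes are the edge sets between two co-components of a strong module. Any choice of an orientation for each prime class, and of a linear order on the co-components of each strong module, yields a transitive orientation.
\end{enumerate}
\end{theorem}

We apply this to graphs $\Gamma[Y]$, where $Y$ is a clique of $H$. A vertex is \emph{complete to} $Y$ if it lies outside $Y$ and is adjacent to all of $Y$ in $H$. Note that the edges in Observation~\ref{obs:sign}(b) belong to a single color class.

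\begin{lemma}\label{lem:link}
Let $w$ and $w'$ be complete to a clique $Y$. Let $\Phi$ be a color class of $\Gamma[Y]$ with an edge crossing $\Theta(w)$ and an edge crossing $\Theta(w')$. Then there is a link with terminals $w,w'$ whose core is in $Y$ and whose end edges are in $\Phi$.
\end{lemma}
\begin{proof}
An edge of $\Phi$ that crosses both sets is a suitable ladder with $k=1$, so assume that there is none. Label each vertex of $Y$ with two bits, recording its membership in $\Theta(w)$ and in $\Theta(w')$. Let $M$ be as in Theorem~\ref{thm:gallai}(b).

Take a shortest walk $t_0\cdots t_k$ in $(M,\Phi)$ whose first edge crosses $\Theta(w)$ and whose last edge crosses $\Theta(w')$. Then $k\ge2$. By minimality, $t_1,\dots,t_{k-1}$ have the same label. The label of $t_0$ differs from it in the first bit only, and that of $t_k$ in the second bit only. The walk is a path with no chord in $\Phi$: the chord $t_0t_k$ would cross both sets, and any other chord would give a shorter walk. If the path is induced in $\Gamma$, it is the required ladder.

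Otherwise, let $t_it_j$ be a chord, with $j\ge i+2$. It is not in $\Phi$, so its ends lie in the same part $P$ of $M$. Hence $t_i$ and $t_j$ have the same neighbors in $(M,\Phi)$. As no chord is in $\Phi$, this forces $j=i+2$, $i=0$, and $j=k$. So $k=2$ and $t_0,t_2\in P$.

We claim that there are a vertex $c$ and a path of thin edges from $t_0$ to $t_2$ such that $c$ is joined to every vertex of the path by an edge of $\Phi$. If $\Phi$ is series, then $P$ is connected by thin edges, and we take $c=t_1$. Suppose that $\Phi$ is prime. Let $X$ be the set of vertices of $M\setminus P$ with thin edges to $P$. It is nonempty because $M$ has one co-component. Since $\Gamma[M]$ is connected, there is a thick edge $xc$ with $x\in X$ and $c\in M\setminus X$. Then $c\notin P$, so $ct_0,ct_2\in\Phi$. By forcing, $cx\in\Phi$ too. Thus $t_0xt_2$ is the claimed path.

The labels of $t_0$ and $t_2$ differ in both bits. So one of the edges $ct_0,ct_2$ crosses $\Theta(w)$ and the other crosses $\Theta(w')$. Among the paths of thin edges whose vertices are all joined to $c$ in $\Phi$, take a shortest one from a vertex $a$ with $ca$ crossing $\Theta(w)$ to a vertex $a'$ with $ca'$ crossing $\Theta(w')$. It has no thin chord, and its inner vertices have the label of $c$. If it has at least two edges, it forms the required fence with $c$. Otherwise $aca'$ is the required ladder.
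\end{proof}

A vertex $p$ complete to $Y$ is \emph{ambiguous for} $Y$ if some implication class of $\Gamma[Y]$ has both an edge entering and an edge leaving $\Theta(p)$. By Observation~\ref{obs:sign}(a) and Theorem~\ref{thm:gallai}(a), an ambiguous vertex is neither left nor right of $Y$ in any transitive orientation of $\Gamma$.

\begin{lemma}\label{lem:ambiguous}
Let $p$ be complete to a clique $Y$. If $p$ has an inner or outer witness with respect to $Y$, then $p$ is not ambiguous for $Y$.
\end{lemma}
\begin{proof}
We first show that whenever a vertex $r$ is ambiguous for a clique $Z$, there are a set $Z'\subset Z$ and vertices $w,w'\in Z\setminus Z'$ with the following properties.
\begin{enumerate}[(1)]
\item The edges from $r$ to $w,w'$ are of one kind, and those from $r$ to $Z'$ are of the other kind.
\item One of $w,w'$ is ambiguous for $Z'$, or they are the terminals of a negative link with core in $Z'$.
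\end{enumerate}
Take a shortest sequence $e_0,\dots,e_n$ of oriented edges of $\Gamma[Z]$, each forcing the next, such that one of $e_0,e_n$ enters $\Theta(r)$ and the other leaves it. Consecutive edges share their head or their tail, so $n\ge2$. By minimality, none of $e_1,\dots,e_{n-1}$ crosses $\Theta(r)$. They therefore all lie within one of the sets $Z\cap\Theta(r)$ and $Z\setminus\Theta(r)$; call it $Z'$.

Listing the sequence backwards if necessary, we have $e_0=(w,t)$ and $e_n=(t',w')$ with $t,t'\in Z'$ and $w,w'\notin Z'$. This gives (1). Now $e_1=(b,t)$ with $wb$ thin, so $e_1$ enters $\Theta(w)$. Likewise $e_{n-1}$ leaves $\Theta(w')$. These two edges are in one implication class of $\Gamma[Z']$. If neither $w$ nor $w'$ is ambiguous for $Z'$, then all edges of this class that cross $\Theta(w)$ enter it, and all that cross $\Theta(w')$ leave it. The link given by Lemma~\ref{lem:link} is then negative, by Observation~\ref{obs:sign}(b). This proves (2).

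Fix a transitive orientation of $\Gamma$. We record one more property.
\begin{enumerate}[(1)]\setcounter{enumi}{2}
\item If $w$ is ambiguous for $Z'$, then $rw$ is thin and all edges from $r$ to $Z'$ are thick. The same holds for $w'$.
\end{enumerate}
Indeed, otherwise $rw$ is thick and $r$ has thin edges to all of $Z'$. Then~\eqref{eq:force} makes $w$ left or right of $Z'$.

Now suppose that $p$ is ambiguous for $Y$, and apply (1) and (2) to $p$ and $Y$. A negative link would be part of a locked link, with a relay lock in which $q=p$. So we obtain a vertex $q\in Y$ that is ambiguous for a set $Y_1\subset Y$. By (3), $pq$ is thin and $p$ has thick edges to all of $Y_1$. Apply (1) and (2) to $q$ and $Y_1$. A negative link would again be part of a locked link, this time with a relay lock in which $q\ne p$. So we obtain a vertex $r\in Y_1$ that is ambiguous for a set $Y_2\subset Y_1$. By (3), $qr$ is thin and $q$ has thick edges to all of $Y_2$.

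By reversing the orientation we may assume that $p\to r$. Split $Y_2$ into
\[
Y^-=\{t\in Y_2\mid t\to p\}\quad\text{and}\quad Y^+=\{t\in Y_2\mid p\to t\}.
\]
By transitivity, all edges between $Y^-$ and $Y^+$ are thick. A forcing step replaces one end of an edge by a vertex comparable with it, and so keeps that end in the same one of the two sets.

Consider a thick edge $bt$ in $Y_2$ with $rb$ thin and $rt$ thick. Since $p\to r$, rule~\eqref{eq:force} gives $b\in Y^+$. Since $pq$, $qr$, and $rb$ are thin, it also gives
\[
p\to t\iff q\to t\iff r\to t\iff b\to t.
\]
Thus the edges entering $\Theta(r)$ lie within $Y^+$, while those leaving it have an end in $Y^-$. No implication class of $\Gamma[Y_2]$ contains edges of both types, which contradicts the ambiguity of $r$.
\end{proof}

The last preparatory lemma says that directions prescribed on cuts can be treated one color class at a time. Let $W$ be a set of vertices complete to a clique $Y$, with a sign $s(w)=\pm1$ for each $w\in W$. A set of oriented edges \emph{respects} $w$ if all its edges crossing $\Theta(w)$ enter it when $s(w)=1$, and leave it when $s(w)=-1$.

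\begin{lemma}\label{lem:orient}
If each color class of $\Gamma[Y]$ has an orientation that respects all vertices of $W$, then some transitive orientation of $\Gamma[Y]$ respects all vertices of $W$.
\end{lemma}
\begin{proof}
Give each prime class such an orientation. For $t\in Y$, let $f(t)$ be the sum of $s(w)$ over all $w\in W$ with $t\in\Theta(w)$. Order the co-components of each strong module by increasing average of~$f$, breaking ties arbitrarily. By Theorem~\ref{thm:gallai}(c), this gives a transitive orientation.

Consider a series class between co-components $M_1$ and $M_2$ in which some edge crosses some $\Theta(w)$, $w\in W$. Say that the orientation from $M_1$ to $M_2$ respects all of $W$. Then $f(a)\le f(b)$ for all $a\in M_1$ and $b\in M_2$, with strict inequality for a crossing edge $ab$. So $M_1$ has the smaller average, and the class received this orientation.
\end{proof}

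\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\langle K_1,\dots,K_m\rangle$ be a good clique path, and put $K_0=K_{m+1}=\emptyset$. A \emph{twin class} is a maximal set of vertices with the same span. Consider a twin class $T$ with span $[i,j]$.

A vertex is \emph{enclosed} if its span is properly contained in $[i,j]$, and \emph{enclosing} if its span properly contains $[i,j]$. It is \emph{short} if it belongs to exactly one of $K_i$ and $K_j$. It is \emph{long} if it meets the vertices of $T$ and belongs to exactly one of $K_{i-1}$ and $K_{j+1}$. For a short or long vertex $w$, put $s(w)=1$ if the clique in question is $K_i$ or $K_{i-1}$, and $s(w)=-1$ otherwise.

A neighbor of $T$ outside $T$ that is neither enclosed nor enclosing is both short and long. For such a vertex the two definitions of $s$ agree, and all its edges to $T$ are thick.

We designate witnesses with respect to $T$ by fixing one vertex in each of the following sets that is needed. These sets are nonempty because the cliques are maximal.
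\[
\begin{array}{lcc}
&s=1&s=-1\\
\text{inner witness of the short vertices}&K_j\setminus K_{j-1}&K_i\setminus K_{i+1}\\
\text{outer witness of the long vertices}&K_{i-1}\setminus K_i&K_{j+1}\setminus K_j
\end{array}
\]
With these witnesses, any two short vertices $w,w'$ have an inner lock of sign $s(w)s(w')$, and any two long vertices $z,z'$ have an outer lock of sign $s(z)s(z')$. This holds with respect to every nonempty subset of $T$, and also when the two vertices coincide.

By Lemma~\ref{lem:ambiguous}, no short or long vertex $w$ is ambiguous for $T$. So if a color class $\Phi$ of $\Gamma[T]$ has an edge crossing $\Theta(w)$, exactly one orientation of $\Phi$ respects $w$. We say that $w$ \emph{demands} this orientation. Let $w,w'$ be short or long vertices. Observation~\ref{obs:sign}(b) gives:
\begin{equation}\label{eq:demand}
\begin{array}{c}
\text{a link in $T$ with terminals $w,w'$ and end edges in $\Phi$ has sign $s(w)s(w')$}\\
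\text{if and only if $w$ and $w'$ demand the same orientation of $\Phi$.}
\end{array}
\end{equation}
If two short vertices, or two long vertices, demanded different orientations of a class, Lemma~\ref{lem:link} and~\eqref{eq:demand} would give a locked link. Hence
\begin{equation}\label{eq:agree}
\text{the demands of the short vertices agree, and so do those of the long vertices.}
\end{equation}

A \emph{bridge of $T$} is a bridge from a short vertex $w$ to a long vertex $z$, with the designated witnesses and with its core in $T$. It is \emph{violated} if its sign differs from $s(w)s(z)$. Two kinds of small bridges are never violated.
\begin{itemize}
\item A vertex that is both short and long gives a bridge (B1) with $w=z$, which is not violated.
\item A bridge (B2) is never violated. Indeed, if $s(w)=s(z)=1$, its conditions give $\rk(w)<j\le\rk(z)$ and $\lk(z)<i\le\lk(w)$, contrary to~\eqref{eq:good}. The case $s(w)=s(z)=-1$ is symmetric.
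\end{itemize}
Moreover, every thick edge between an enclosed vertex $w$ and an enclosing vertex $z$ is a bridge (B2) of $T$, since~\eqref{eq:good} makes $w$ short and $z$ long.

\begin{claim}\label{claim:all}
If one bridge of $T$ is violated, then all are.
\end{claim}
\begin{proof}\renewcommand\qedsymbol{$\lrcorner$}
Suppose that $T$ has both violated and unviolated bridges. If $T$ has a small bridge, we can choose one bridge of each sort so that one of the two is small. The violated one has a nonempty core. Together with the inner lock on their short ends and the outer lock on their long ends, they form a double lock. Hence $T$ has no small bridge.

It follows that all short vertices are enclosed, all long vertices are enclosing, and all edges between a short and a long vertex are thin. Let $A$ be the set of vertices of $T$ with a thick edge to a short vertex, and $B$ the set of those with a thick edge to a long vertex. Since there is no bridge (B1), $A$ and $B$ are disjoint. Since there is no ladder bridge with $k=1$, no edge of $\Gamma[T]$ joins $A$ and $B$. Since there is none with $k=2$, no vertex of $\Gamma[T]$ has neighbors in both $A$ and $B$.

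The set $A$ is closed downward in $T$. For if $t'\prec t$, a short vertex $w$ has a thick edge to $t$, and $wt'$ is thin, then $w\prec t'$ because $w$ is enclosed. This gives $w\prec t$, a contradiction.

Every bridge of $T$ is now a link. Let $\Phi$ be the color class of the end edges of one of them, and $M$ the set of ends of the edges of $\Phi$. The module $M$ intersects both $A$ and $B$, so no vertex of $T\setminus M$ has a thick edge to it. Thus $M$ is a component of $\Gamma[T]$. Of any two components of an incomparability graph, one lies entirely below the other. If two components both intersected $A$ and $B$, a vertex of $B$ would lie below a vertex of $A$, which is impossible. So $M$ is the same for all bridges, and by Theorem~\ref{thm:gallai}(b) so is $\Phi$. By~\eqref{eq:demand} and~\eqref{eq:agree}, either all bridges are violated or none is, a contradiction.
\end{proof}

\begin{claim}\label{claim:none}
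There is a good clique path in which no twin class has a violated bridge.
\end{claim}
\begin{proof}\renewcommand\qedsymbol{$\lrcorner$}
Choose a good clique path that minimizes the number of twin classes with a violated bridge, and suppose that $T$ is such a class. By Claim~\ref{claim:all}, all its bridges are violated. Hence every neighbor of $T$ outside $T$ is enclosed or enclosing, and no thick edge joins an enclosed vertex to an enclosing one.

Reverse the segment $K_i,\dots,K_j$. The result is a clique path. The spans of the enclosed vertices are mirrored within $[i,j]$, and all other spans are unchanged; the span of $T$ may be regarded as either. The two ends of a thick edge are both mirrored or both unchanged, so the new clique path is good.

The same vertices as before are short or long for $T$. Each short vertex changes its sign and each long vertex keeps it. Thus no bridge (B1) or (B3) of $T$ is violated any longer, and bridges (B2) never are.

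Let $T'$ be another twin class. Both ends of a violated bridge of $T'$ have thick edges to $T'$. The vertices of $T'$ and all their thick neighbors are mirrored if $T'$ is enclosed, and unchanged otherwise. So $T'$ has a violated bridge after the reversal exactly when it had one before. This contradicts the choice of the clique path.
\end{proof}

Fix a clique path as in Claim~\ref{claim:none}. For each twin class $T$, the demands of short and long vertices agree with one another; otherwise Lemma~\ref{lem:link} and~\eqref{eq:demand} would give a violated bridge. By~\eqref{eq:agree} and Lemma~\ref{lem:orient}, $\Gamma[T]$ has a transitive orientation that respects all short and long vertices. We orient the thick edges inside $T$ in this way. A thick edge $xy$ between different twin classes is oriented $x\to y$ if $\lk(x)\le\lk(y)$ and $\rk(x)\le\rk(y)$. By~\eqref{eq:good}, exactly one direction qualifies.

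For $1\le h\le m$, define a tournament on the clique $\{x\mid\lk(x)=h\}$ by
\[
x<_Ly\iff y\prec x\ \text{ or }\ x\to y.
\]
For vertices of different twin classes, the one with the smaller value of $\rk$ comes first exactly when their edge is thick. We show that there is no cyclic triangle.

Case 1, the three vertices are in one twin class. Two of the three relations come from the same transitive relation, $\succ$ or $\to$, so the triangle is not cyclic.

Case 2, the triangle is $w<_Lt<_Lt'<_Lw$, where $t,t'$ are in a twin class $T$ and $w\notin T$. Suppose first that $\rk(w)<\rk(t)$. Then $w$ is short with $s(w)=1$, the edge $wt$ is thick, and $w\prec t'$. This rules out $t'\prec t$, so $t\to t'$, and this edge leaves $\Theta(w)$. Suppose next that $\rk(w)>\rk(t)$. Then $w$ is long with $s(w)=-1$, $t\prec w$, and $wt'$ is thick. Again $t\to t'$, and this edge enters $\Theta(w)$. In both situations the orientation of $\Gamma[T]$ fails to respect $w$, a contradiction.

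Case 3, the vertices $w,t,z$ satisfy $\rk(w)<\rk(t)<\rk(z)$. In a cyclic triangle, either $w\prec t\prec z$ and $wz$ is thick, which is impossible, or $wt,tz$ are thick and $wz$ is thin. In the latter event, consider the twin class of $t$. The vertex $w$ is short with $s(w)=1$, and $z$ is long with $s(z)=-1$. So they form a violated bridge (B1), a contradiction.

Thus $<_L$ is a linear order. Symmetrically, the relation ``$x\prec y$ or $x\to y$'' is a linear order $<_R$ on $\{x\mid\rk(x)=h\}$. Place the left endpoints of the vertices with $\lk(x)=h$ in $(h-\frac13,h)$, in the order $<_L$. Place the right endpoints of the vertices with $\rk(x)=h$ in $(h,h+\frac13)$, in the order $<_R$.

Two of the resulting intervals intersect exactly when the spans do, so we have a model of $H$. If $x\prec y$, then $I(x)\sqsubset I(y)$. If $xy$ is thick and $x\to y$, then $\lp(x)<\lp(y)$ and $\rp(x)<\rp(y)$, so neither interval contains the other. The model is therefore a realization.
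\end{proof}

\appendix
\section*{Appendix: Verification of the configurations}

\paragraph{Table~\ref{tab:old}.}
We show that in every interval model, some $u_i$ lies between two vertices that meet $v_i$ and do not meet $u_i$. Then $I(u_i)\sqsubset I(v_i)$, which a realization does not allow for a thick edge. We argue up to reflection.
\begin{itemize}
\item In $F_1$, take the middle one of $u_1,u_2,u_3$. In $F_2$, the vertex $u$ lies between $x_1$ and $x_4$.
\item In $F_3$ and $F_7$, the two neighbors of the central vertex on the path cover its two endpoints, and $u$ lies between them.
\item In $F_4$, let the path lie to the right of $x_0$. Then $x_1$ lies to the right of $y$, and $u$ lies between $x_0$ and $x_1$.
\item In $F_5$ and $F_6$, the path lies on one side of $x_0$. The nearer of $u_1,u_2$ lies between $x_0$ and the far end of the path.
\item In $F_8$ and $F_9$, the vertices other than $v$ and $x_0$ induce a connected graph; let it lie to the right of $x_0$. Then $x_2$ covers $\rp(v)$, and $u$ lies between $x_0$ and $x_2$.
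\item In $F_{10}$, let $x_1$ lie to the right of $v_1$. Then $x_2$ covers $\rp(v_1)$, so $u_1$ and $u_2$ lie to the left of $x_2$. One of them lies between the other and $x_2$.
\item In $F_{11}$, the vertices $u_1,u_2,x_0$ lie between $x_1$ and $x_2$. Either $u_1$ lies between $x_1$ and $x_0$, or $u_2$ lies between $x_0$ and $x_2$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:needed}]
In both examples, $H$ consists of a positive link whose terminals $w,w'$ are minimal elements and form the only nonadjacent pair. Thus $H$ is an interval graph. It has no three pairwise nonadjacent vertices, so by the above it contains no configuration of Table~\ref{tab:old}. The terminals have a negative inner lock with $x=w'$ and $x'=w$, so $H$ is not realizable.

It suffices to show that $\Gamma$ has a transitive orientation and that, after any vertex of the core is deleted, it has one in which $w$ is a source and $w'$ is a sink. The first property excludes type (ii) and makes the complete graphs $H-w$ and $H-w'$ realizable. Given the second, represent the order by intervals through a common point, in agreement with the orientation. Then $\lp(w')$ is the last left endpoint and $\rp(w)$ is the first right endpoint. Exchanging these two gives a realization.

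For the ladder, let $k$ be odd and write $t_{-1}=w$. Put $t_i\prec t_j$ whenever $j\ge i+2$, and $w'\prec t_k$. Then $\Gamma$ is the path $t_{-1}t_0\cdots t_k$ together with $w'$, which is adjacent to all its vertices but $t_k$. Orient the path alternately, with $t_k$ a sink, and make $w'$ a sink. This orientation is transitive. After a vertex of the core is deleted, the piece of the path containing $w$ can be oriented on its own, so that $w$ is a source.

For the fence, let $k$ be even. Take the zigzag $w\prec t_0\succ t_1\prec\dots\prec t_k\succ w'$, with $c$ incomparable to all other vertices. Orienting $\Gamma$ along the sequence $w,t_0,\dots,t_k,w',c$ gives a transitive orientation. If $c$ is deleted, use the rest of this sequence. If $t_i$ is deleted, move $c$ into its place.
\end{proof}

\end{document}
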